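\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tabularx}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}[1]{\mathrm{E}\left[#1\right]}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Exact Tails of Queues Driven by Hawkes Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generating function of an infinite server queue with Hawkes arrivals is known only through a nonlinear equation. In this paper we determine where that function is finite, how it diverges, and the exact asymptotics of the queue length distribution. For the Hawkes process studied by Daw and Pender and general service times, the probability of $k$ customers is asymptotic to $Ck^{\gamma-1}z^{-k}$, both at finite times and in steady state. In each case the exponent $\gamma$ is explicit and does not depend on the service distribution. The transient result extends to Lipschitz excitation kernels that are positive at zero, with no stability condition. The steady-state result extends to all bounded nonincreasing stable kernels, up to a slowly varying factor when the kernel has infinite mean. We show by example that monotonicity cannot be dropped. For the exponential kernel we also prove that, among all service distributions with a given mean, deterministic service maximizes the steady-state queue length in the convex order.
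\end{abstract}

\section{Introduction}

An infinite server queue measures how much capacity a system would use if nobody had to wait. With Poisson arrivals its queue length is Poisson distributed, and in steady state the service distribution matters only through its mean. Both properties are lost when arrivals trigger further arrivals, as happens when visitors share a webpage. The standard model of such traffic is the self-exciting process of Hawkes \cite{Hawkes}. A manager facing it needs to know how likely a very large queue is, and how this depends on the service times.

Daw and Pender \cite{DP} studied this queue for exponentially decaying excitation. They found its first two moments under phase-type and deterministic service. For phase-type service they expressed the generating function through one nonlinear differential equation, for which no closed form solution is known. They also proved that deterministic service gives a larger steady-state variance than exponential service. Independently, Koops, Saxena, Boxma and Mandjes \cite{KSBM} obtained a fixed-point equation for general kernels and service times, and Karim, Laeven and Mandjes \cite{KLM1} extended it to several dimensions. Moments of any fixed order can now be computed recursively \cite{KSBM,Privault,KLM2}.

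Much less is known about the probabilities. The tail asymptotics in \cite{KSBM,KLM1} require heavy-tailed random jumps in the intensity, which excludes the model of \cite{DP}. Large deviation results let the initial intensity \cite{GZ} or the time horizon \cite{GaoZhu} tend to infinity. For a fixed Hawkes process there are bounds on exponential moments, most recently by Leblanc \cite{Leblanc1,Leblanc2}, but these do not give the decay rate. Conceptually, our steady-state result is closest to the work of Kanazawa and Sornette \cite{KS}. By a formal analysis near criticality, they found an intermediate power law for the stationary intensity. Our exponent tends to theirs at criticality, and the repelling fixed point in their analysis is also central here. To our knowledge, exact asymptotics at fixed parameters have not been proved before, even for the $Hawkes/M/\infty$ queue.

\subsection{Main Contributions of Paper}

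We strengthen the generating function theorem of \cite[Section 3.5]{DP} by finding the exact domain of the generating function of the queue, its singularity, and the asymptotics of its coefficients. In the notation of \cite{DP}, Theorems~\ref{transient} and~\ref{steady} state that, as $k\to\infty$,
\[
\PP(Q_t=k)\sim C_t\,k^{\lambda_0/\alpha-1}z_t^{-k},
\qquad
\PP(Q_\infty=k)\sim C_\infty\,k^{\gamma_\infty-1}z_\infty^{-k},
\qquad
\gamma_\infty=\frac{\lambda^*(\xi-1)}{\alpha\xi-\beta}.
\]
Here $\xi>1$ solves $\beta\log\xi=\alpha(\xi-1)$. The first formula holds for every service time that is not identically zero. The second needs in addition only what is needed for a steady state to exist, namely $\alpha<\beta$ and a finite mean service time. Both are proved for general classes of kernels, which include power laws.

The rate $z_\infty$ does depend on the service distribution, and we find its minimum for a given mean. This follows from Theorem~\ref{convex}, which extends the variance comparison of \cite[Section 3.6]{DP} to all convex functions and all service distributions. We also give counterexamples to three natural strengthenings of these theorems.

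\subsection{Organization of Paper}

Section~\ref{sec:hawkes} describes the arrival process and the known results that we use. Section~\ref{sec:queue} contains the main analysis. It begins with technical lemmas, and then treats the transient tail, the steady-state tail, and the comparison of service distributions. Section~\ref{sec:app} applies the results to web traffic. The following table collects the recurring notation.

\begin{center}
\begin{tabularx}{\textwidth}{c|X}
Symbol & Definition\\ \hline
$h$, $\alpha$, $m$ & Excitation kernel, its initial value $h(0)$, and its integral\\
$\lambda_0$, $\lambda^*$, $\lambda_\infty$ & Initial intensity, stationary baseline, and mean rate $\lambda^*/(1-m)$\\
$g(u)$ & Probability that a customer of age $u$ is counted in the queue\\
$\eta(u,z)$ & Generating function of the number counted from a cluster of age $u$\\
$z_t$ & Radius of convergence of $\mathrm{E}[z^{Q_t}]$, for $0<t\le\infty$\\
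$\xi$, $\kappa$, $\gamma_\infty$ & Constants of the arrival process, defined in Equation~\ref{constants}
\end{tabularx}
\end{center}

Functions on $[0,\infty)$ are extended by zero, and $*$ is convolution on $\R$. Subscripts $z$ and $\zeta$ denote partial derivatives. Derivatives in time are written with a prime and hold almost everywhere. The positive constants $c$ and $C$ may change from line to line. They never depend on $u$, $z$ or $\zeta$.

\section{Hawkes Arrival Process}\label{sec:hawkes}

A Hawkes process $N$ with baseline $\nu$ and bounded kernel $h\ge0$ has intensity
\[
\lambda_t=\nu(t)+\int_{(0,t)}h(t-s)\,dN_s .
\]
We write $\alpha=h(0)$, $\lambda_0=\nu(0)$ and $m=\int_0^\infty h$. The model of \cite{DP} has
\begin{equation}\label{expkernel}
h(s)=\alpha e^{-\beta s},\qquad \nu(t)=\lambda^*+(\lambda_0-\lambda^*)e^{-\beta t}.
\end{equation}
When $m<1$ there is also a stationary version on $\R$, with constant baseline $\lambda^*>0$.

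We observe the system at one time, and count each past arrival independently with probability $g(u)$, where $u$ is its age and $g:[0,\infty)\to[0,1]$ is measurable. Let $Q_t$ be the count at time $t$ in a system that starts empty, and let $Q_\infty$ be the stationary count. If $g$ is the survival function of the service time, this is the $Hawkes/G/\infty$ queue.

A general $g$ also covers the individual phases of the $Hawkes/PH/\infty$ queue. Given the initial distribution $\theta$, the sub-generator $S$, and $x\in[0,1]^n$, take $g(u)=\theta^{\mathrm T}e^{Su}x$. Then $\mathrm E[z^{Q_t}]=\mathrm E[\prod_i(1+(z-1)x_i)^{Q_{t,i}}]$, where $Q_{t,i}$ is the number in phase $i$. Our theorems therefore describe the joint generating function of the phases along every such ray.

\subsection{Review of Relevant Hawkes Process Literature}

By Hawkes and Oakes \cite{HO}, $N$ consists of independent clusters whose founders arrive as a Poisson process of rate $\nu$. Each arrival has children according to a Poisson process with rate $h(s)$ at age $s$. Let $Z_u$ be the number counted from a cluster whose founder has age $u$, and put
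\[
\eta(u,z)=\E{z^{Z_u}},\qquad w=\eta-1,\qquad v=h*w .
\]
The exponential formula for Poisson processes gives the following result; see \cite[Section 4]{KSBM}.

\begin{proposition}
For $0<t\le\infty$, with $\nu\equiv\lambda^*$ when $t=\infty$,
\begin{align}
\eta&=(1+(z-1)g)\,e^{v},\label{volterra}\\
\E{z^{Q_t}}&=e^{\Lambda_t(z)},\qquad \Lambda_t(z)=\int_0^t\nu(t-u)\,w(u,z)\,du .\label{Lambda}
\end{align}
For $z\ge1$ these hold with infinite values allowed, and $\eta$ is the smallest solution of \eqref{volterra} with $\eta\ge1$. They hold for complex $z$ whenever the quantities are finite at $\max(1,|z|)$.
\end{proposition}

Minimality follows by truncating the cluster after finitely many generations. For \eqref{expkernel}, differentiating $v$ recovers the equation of \cite{DP}:
\begin{equation}\label{ode}
v'=\alpha\big((1+(z-1)g)e^v-1\big)-\beta v,\qquad v(0)=0.
\end{equation}
We will also use the stationary second-order structure from \cite{Hawkes}. With $D=\int g$ and $\psi=\sum_{n\ge1}h^{*n}$, it gives $\E{Q_\infty}=\lambda_\infty D$ and
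\begin{equation}\label{variance}
\frac{\mathrm{Var}(Q_\infty)}{\lambda_\infty}=D+\iint g(s)g(u)\rho(|s-u|)\,ds\,du,
\qquad \rho(s)=\psi(s)+\int_0^\infty\psi(r)\psi(r+s)\,dr .
\end{equation}

\section{$Hawkes/G/\infty$ Queue}\label{sec:queue}

\subsection{Model Definitions and Technical Lemmas}

We use one set of assumptions for the transient queue and one for the stationary queue.
\begin{itemize}
\item[(T)] $0<t<\infty$, the functions $h\ge0$ and $\nu>0$ are Lipschitz on $[0,t]$, $\alpha>0$, and $\int_0^tg>0$.
\item[(S)] $h$ is bounded, nonincreasing and right-continuous, $0<m<1$, $0<\int_0^\infty g<\infty$, and $g(u)\to0$ as $u\to\infty$.
\end{itemize}
In either case we fix $\ell>0$ and $h_0>0$ such that $h\ge h_0$ on $[0,2\ell]$.

The first lemma passes from a generating function to its coefficients. It is in the spirit of singularity analysis \cite{FO} and of logarithmic combinatorial structures \cite{ABT}, and it needs no continuation beyond the disc.

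\begin{lemma}\label{transfer}
Let $F(\zeta)=\sum_k b_k\zeta^k$ converge for $|\zeta|<1$, with $b_0$ real and $b_k\ge0$ for $k\ge1$. Let $\gamma>0$ and suppose that
\begin{itemize}
\item[(i)] $F(1-\epsilon)-F(1-x\epsilon)\to\gamma\log x$ as $\epsilon\downarrow0$, for every $x>1$;
\item[(ii)] $|F''(\zeta)|\le C|1-\zeta|^{-2}$ for $|\zeta|<1$.
\end{itemize}
Then the coefficients $a_k$ of $e^F$ satisfy $a_k\sim e^{F(1-1/k)}/(k\Gamma(\gamma))$.
\end{lemma}

\begin{proof}
Integrating (ii) along a radius gives $|F'(\zeta)|\le C/|1-\zeta|$. Hence the functions $F_k(x)=F(e^{-x/k})-F(e^{-1/k})$ are locally uniformly bounded on $\re x>0$. By (i) and Vitali's theorem they converge there to $-\gamma\log x$, together with their derivatives. Also $|F_k''(1+iy)|\le C/(1+y^2)$ for $|y|\le\pi k$. Fourier inversion and dominated convergence give
\[
kb_k=\frac1{2\pi}\int_{-\pi k}^{\pi k}F_k''(1+iy)e^{1+iy}\,dy
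\longrightarrow\frac\gamma{2\pi}\int_\R\frac{e^{1+iy}}{(1+iy)^2}\,dy=\gamma .
\]
By (i), $e^{F(1-\epsilon)}$ is regularly varying at zero with index $-\gamma$. Since $a_k\ge0$, Karamata's Tauberian theorem \cite[Corollary 1.7.3]{BGT} gives $A_k:=\sum_{j\le k}a_j\sim e^{F(1-1/k)}/\Gamma(\gamma+1)$. In particular $a_{k-j}=o(A_k)$ for fixed $j$. Comparing coefficients in $(e^F)'=F'e^F$ now gives $ka_k=\sum_{j=1}^kjb_ja_{k-j}\sim\gamma A_k$.
\end{proof}

The second lemma says when a value $z_0$ lies strictly inside the domain of convergence. It needs only that $h$ is bounded.

\begin{lemma}\label{open}
Let $z_0\ge1$ and $\eta_0=\eta(\cdot,z_0)$.
\begin{itemize}
\item[(a)] If $\eta_0$ is bounded on $[0,T]$, then so is $\eta(\cdot,z)$ for some $z>z_0$.
\item[(b)] If $m<1$, $g$ is integrable, $\eta_0$ is bounded and $\eta_0(u)\to1$, then $w(\cdot,z)$ is integrable for some $z>z_0$.
\end{itemize}
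\end{lemma}

\begin{proof}
In case (b), choose $T$ with $m\sup_{u\ge T}\eta_0(u)<1$. Let $f(u)=e^{A\min(u,T)}$. For large $A$ we have $h*(\eta_0f)\le qf$ with $q<1$, on $[0,T]$ in case (a) and on $[0,\infty)$ in case (b). With $v_0=v(\cdot,z_0)$, it follows that
\[
h*\big((1+(z-1)g)e^{v_0+\epsilon f}-1\big)\le v_0+(q+C\epsilon)\epsilon f+C(z-z_0)\le v_0+\epsilon f
\]
if first $\epsilon$ and then $z-z_0$ are small. Minimality gives $v(\cdot,z)\le v_0+\epsilon f$, which proves (a). In case (b) we may also arrange that $me^v\le q'<1$ on $[T,\infty)$. Since $w\le Cg+e^v(h*w)$, we obtain $\int_0^Uw\le C+q'\int_0^Uw$ for every $U$.
\end{proof}

\subsection{Transient Tail of the $Hawkes/G/\infty$ Queue}

At a finite time $t$, the singularity arises because the solution of \eqref{volterra} blows up exactly at age $t$. A change of variable turns this blow-up into a simple zero.

\begin{theorem}\label{transient}
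Consider a Hawkes driven infinite server queue satisfying (T). There is a $z_t\in(1,\infty)$ such that, for $z\ge1$, $\mathrm E[z^{Q_t}]$ is finite if and only if $z<z_t$. With $\gamma_t=\lambda_0/\alpha$ and the constant $C_t\in(0,\infty)$ of Equation~\ref{Ct},
\[
\E{z^{Q_t}}\sim\frac{C_t\Gamma(\gamma_t)}{(1-z/z_t)^{\gamma_t}}\quad(z\uparrow z_t),
\qquad
\PP(Q_t=k)\sim C_t\,k^{\gamma_t-1}z_t^{-k}\quad(k\to\infty).
\]
\end{theorem}

\begin{proof}
Let $I(u,z)=\int_0^u\eta(r,z)\,dr$, a power series in $z$ with nonnegative coefficients. Define $z_t=\sup\{z\ge1:I(t,z)<\infty\}$. By \eqref{Lambda} this is the radius of convergence of $\mathrm E[z^{Q_t}]$, and Lemma~\ref{open}(a) with $z_0=1$ gives $z_t>1$.

\emph{Step 1: change of variable.} Let $1\le z<z_t$ and $0\le a<b\le\min(a+2\ell,t)$. On $[a,b]$ the function $J=I-I(a,z)$ satisfies $J'\ge ce^{h_0J}$, so $e^{-h_0J(u)}\ge c(b-u)$. Adding these bounds over finitely many overlapping intervals gives
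\begin{equation}\label{logbound}
|I(u,z)|\le C\big(1+|\log(t-u)|\big),\qquad 0\le u<t .
\end{equation}
Since $I(u,z)\ge(z-1)\int_0^ug$, we have $z_t<\infty$. By monotone convergence and positivity of the coefficients, \eqref{logbound} holds on the closed disc $\mathbb D=\{|z|\le z_t\}$.

Integration by parts gives $v=\alpha I+B$, where $B=h'*I-\int_0^uh$. By \eqref{logbound}, $B$ is bounded and continuous on $[0,t]\times\mathbb D$. For $y=e^{-\alpha I}$, Equation~\ref{volterra} becomes
\begin{equation}\label{yeq}
y(u,z)=1-\alpha\int_0^u(1+(z-1)g(r))\,e^{B(r,z)}\,dr .
\end{equation}
Thus $y$ extends continuously to $[0,t]\times\mathbb D$ and is uniformly Lipschitz in $u$. If $y(t,z_t)>0$, then $\eta(\cdot,z_t)$ is bounded on $[0,t]$, which contradicts Lemma~\ref{open}(a). So $y(t,z_t)=0$ and $\Lambda_t(z_t)=\infty$. Moreover, \eqref{yeq} yields
\begin{equation}\label{ylower}
c(t-u)\le y(u,z_t)\le C(t-u),\qquad |y(u,z)|\ge y(u,z_t).
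\end{equation}

\emph{Step 2: there is no other zero.} Fix $z\in\mathbb D\setminus\{z_t\}$ and let $\Delta=\eta(\cdot,z_t)-\re\eta(\cdot,z)$. Then $\Delta(u)\ge\PP(Z_u=1)(z_t-\re z)$, which is positive wherever $g$ is. Taking absolute values in \eqref{volterra} also gives
\[
\Delta\ge\eta(\cdot,z_t)\big(1-e^{-h*\Delta}\big).
\]
Applying this on successive intervals of length $\ell$ shows that $h*\Delta$ is bounded away from zero near $t$. As $I(t,z_t)=\infty$, the same inequality gives $\int_0^t\Delta=\infty$. Hence $|y(u,z)|/y(u,z_t)=\exp(\alpha\int_0^u\Delta)\to\infty$ as $u\uparrow t$. By \eqref{ylower} and the Lipschitz property, $y(t,z)\ne0$.

\emph{Step 3: the zero is simple.} For $|z|<z_t$ we differentiate \eqref{yeq}, using $B_z=h'*I_z$ and $I_z=-y_z/(\alpha y)$. By \eqref{ylower},
\[
|y_z(u,z)|\le C+C\int_0^u(t-r)|I_z(r,z)|\,dr\le C+C\int_0^u|y_z(r,z)|\,dr .
\]
Gronwall's inequality bounds $y_z$. Therefore $|I_z|\le C/(t-u)$ and $|B_z|\le C(1+|\log(t-u)|)$. For $u<t$ the series $I_z(u,\cdot)$ thus converges absolutely on $\mathbb D$. By dominated convergence $y_z$ extends continuously to $[0,t]\times\mathbb D$, and it is H\"older continuous of order $1/2$ in $u$.

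Suppose that $y_z(t,z_t)=0$. Then $I_z(u,z_t)\le C(t-u)^{-1/2}$. Choose $a<t$ with $h\ge3\alpha/4$ on $[0,t-a]$, and now let $J(u)=I_z(u,z_t)-I_z(a,z_t)$. At $z=z_t$ and for $a<u<t$,
\[
J'=\eta_z\ge\eta\,(h*\eta_z)\ge\tfrac34\alpha I'J .
\]
Convexity in $z$ gives $I_z(u,z_t)\ge(I(u,z_t)-u)/(z_t-1)\to\infty$, so $J$ is eventually positive. It follows that $J\ge ce^{3\alpha I/4}\ge c(t-u)^{-3/4}$ near $t$, a contradiction. So $y_z(t,z_t)\neq0$. With Step 2 this gives $|y(t,z)|\ge c|z_t-z|$ on $\mathbb D$. The Lipschitz property and \eqref{ylower} then give
\[
|y(u,z)|\ge c\,(t-u+|z_t-z|).
\]

\emph{Step 4: coefficients.} We have $|I_{zz}|\le C|y_{zz}|/|y|+C/|y|^2$. Differentiating \eqref{yeq} twice, and noting that $|B_z|^2$ has bounded integral,
\[
|y_{zz}(u,z)|\le C+C\int_0^u(t-r)|I_{zz}(r,z)|\,dr\le\frac C{|z_t-z|}+C\int_0^u|y_{zz}(r,z)|\,dr .
\]
Thus $|y_{zz}|\le C/|z_t-z|$ and $|I_{zz}|\le C/|z_t-z|^2$. Integration by parts in \eqref{Lambda} gives
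\[
\Lambda_t(z)=\lambda_0I(t,z)+R(z),\qquad R(z)=\int_0^t\big(\nu'(t-u)I(u,z)-\nu(u)\big)\,du,
\]
and $R$ is continuous on $\mathbb D$ by \eqref{logbound}. So $\mathrm E[z^{Q_t}]=y(t,z)^{-\gamma_t}e^{R(z)}$ for $1\le z<z_t$. This proves the first formula, with
\begin{equation}\label{Ct}
C_t=\frac{e^{R(z_t)}}{\Gamma(\gamma_t)\,|z_t\,y_z(t,z_t)|^{\gamma_t}} .
\end{equation}
We have also verified both hypotheses of Lemma~\ref{transfer} for $F(\zeta)=\Lambda_t(z_t\zeta)$, and this gives the second formula.
\end{proof}

\begin{remark}
The condition $\alpha>0$ cannot be dropped. If $h$ vanishes near zero, only a bounded number of generations can arrive by time $t$, and $\mathrm E[z^{Q_t}]$ is entire.
\end{remark}

\subsection{Steady-State Tail of the $Hawkes/G/\infty$ Queue}

In steady state the mechanism is different. The critical solution of \eqref{volterra} stays bounded and converges to an unstable equilibrium. Define $\xi>1$, $\kappa>0$ and $\gamma_\infty$ by
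\begin{equation}\label{constants}
\xi=e^{m(\xi-1)},\qquad \xi\int_0^\infty e^{-\kappa s}h(s)\,ds=1,\qquad \gamma_\infty=\frac{\lambda^*(\xi-1)}\kappa .
\end{equation}
For $0<m<1$, convexity shows that $\xi$ exists, is unique, and satisfies $m\xi>1$. So $\kappa$ also exists and is unique. For the exponential kernel, $\kappa=\alpha\xi-\beta$.

\begin{theorem}\label{steady}
Consider a stationary Hawkes driven infinite server queue satisfying (S). There is a $z_\infty\in(1,\infty)$ such that, for $z\ge1$, $\mathrm E[z^{Q_\infty}]$ is finite if and only if $z<z_\infty$. As $k\to\infty$,
\begin{equation}\label{main}
\PP(Q_\infty=k)\sim L(k)\,k^{\gamma_\infty-1}z_\infty^{-k},
\end{equation}
where $L(k)=k^{-\gamma_\infty}\mathrm E[(z_\infty(1-1/k))^{Q_\infty}]/\Gamma(\gamma_\infty)$ is slowly varying. If $\int_0^\infty sh(s)\,ds<\infty$, then $L(k)$ converges to a constant $C_\infty\in(0,\infty)$.
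\end{theorem}

The proof uses three lemmas, all under (S). Let $z_\infty=\sup\{z\ge1:\Lambda_\infty(z)<\infty\}$. Write $h(s)=\Pi((s,\infty))$, where $\Pi$ is a measure on $(0,\infty)$ of mass $\alpha$. For locally bounded $f$ on $[0,\infty)$, Fubini's theorem gives
\begin{equation}\label{deriv}
(h*f)'(u)=\int\big(f(u)-f(u-s)\big)\,\Pi(ds).
\end{equation}
The first lemma identifies the critical solution. Its energy estimate is a classical device for Volterra equations with monotone kernels; see Londen \cite{Londen}.

\begin{lemma}\label{threshold}
We have $1<z_\infty<\infty$. The function $\eta_*=\eta(\cdot,z_\infty)$ is bounded and tends to $\xi$. If $\int sh(s)\,ds<\infty$, then $\eta_*-\xi$ is integrable on $[0,\infty)$.
\end{lemma}

\begin{proof}
Lemma~\ref{open}(b) gives $z_\infty>1$. Choose $K_0>0$ with $\ell(e^{h_0K_0}-1)\ge K_0$. If $\int_{r-\ell}^rw\ge K_0$, then $v\ge h_0K_0$ on $[r,r+\ell]$, so $\int_r^{r+\ell}w\ge K_0$. By induction $w$ is then not integrable. For $1\le z<z_\infty$, all these integrals are therefore below $K_0$. Since $w\ge(z-1)g$, we get $z_\infty<\infty$. We also get $v\le K_0\sum_{j\ge0}h(j\ell)<\infty$, and this bound passes to $z_\infty$ by monotone convergence.

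Now take $z=z_\infty$. We use \eqref{deriv}, the identity $2a(a-b)=(a-b)^2+a^2-b^2$, and the Cauchy--Schwarz inequality to obtain
\[
2\int_0^Uwv'\,du\ge\int_0^U\!\!\int\big(w(u)-w(u-s)\big)^2\,\Pi(ds)\,du\ge\frac1\alpha\int_0^U(v')^2\,du .
\]
The left side is bounded in $U$, because $w=e^v-1+O(g)$ and both $v$ and $v'$ are bounded. So $v'\in L^2$, and $v(u)-v(u-s)\to0$ for every $s$. Dominated convergence in $v=h*w$ gives $v-m(e^v-1)\to0$. Being continuous, $v$ tends to $0$ or to $\log\xi$. Lemma~\ref{open}(b) excludes $0$, so $\eta_*\to\xi$.

For the last claim, let $x=v-\log\xi$ on $[0,\infty)$, extended by zero. For $u\ge0$,
\[
x-\xi h*x=h*O(x^2+g)-(\xi-1)\int_u^\infty h ,
\]
and the last term is integrable. Wiener's lemma states that $\delta_0-k$ has a convolution inverse in $\delta_0+L^1(\R)$ if $k\in L^1(\R)$ and the Fourier transform of $k$ never equals $1$ \cite[Chapter 2]{GLS}. We check this for $k=\xi h$. At frequency zero the transform is $m\xi>1$. At $\omega\ne0$, the value $1$ would require $\xi\int(1-e^{-i\omega s})\Pi(ds)=i\omega$. Taking real parts forces $e^{-i\omega s}=1$ for $\Pi$-almost every $s$, which makes the left side zero.

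We apply the inverse to the bounded function $x$. For any $\epsilon>0$ we have $x^2\le\epsilon|x|$ outside a bounded interval. Hence $|x|\le f+k_1*|x|$ for nonnegative $f,k_1\in L^1(\R)$ with $\int k_1<1$. Iteration gives $|x|\le\sum_{n\ge0}k_1^{*n}*f\in L^1$. Finally, $\eta_*-\xi=O(|x|+g)$.
\end{proof}

The second lemma shows that a solution which falls below $\eta_*$ by a definite amount reaches a neighborhood of the stable equilibrium in bounded time. Call a measurable $d\ge0$ on $[0,\infty)$ \emph{admissible} if $d\ge1-e^{-h*(\eta_*d)}$.

\begin{lemma}\label{spread}
For each $\epsilon>0$ there is a $K$ with the following property. If $d$ is admissible and $\int_{r-\ell}^rd\ge\epsilon$, then $\eta_*e^{-h*(\eta_*d)}\le1+\epsilon$ on $[r+K,\infty)$.
\end{lemma}

\begin{proof}
Put $a_n=(\inf_{u\ge n}\eta_*(u))\int_{1/n}^nh$, so that $a_n\to m\xi>1$. For large $n$ the equation $q=1-e^{-a_nq}$ has a positive root $q_n$, and $q_n\to1-1/\xi$. Since $\eta_*\ge1$, steps of length $\ell$ give $d\ge\epsilon_1$ on $[r,r+2n]$, where $\epsilon_1\in(0,q_n)$ depends only on $\epsilon$ and $n$. For $u\ge r+2n$,
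\[
d(u)\ge1-e^{-(h*(\eta_*d))(u)}\ge1-\exp\Big(-a_n\inf_{[u-n,\,u-1/n]}d\Big).
\]
Steps of length $1/n$ now give $d\ge\epsilon_1$ on $[r,\infty)$. By induction, the middle expression is at least $\epsilon_j$ on $[r+jn,\infty)$ for $j\ge2$, where $\epsilon_{j+1}=1-e^{-a_n\epsilon_j}$ increases to $q_n$. Take first $n$ and then $j$ large, and use $\eta_*\to\xi$.
\end{proof}

We next tilt the cluster distribution. The function $\phi(u,\zeta)=\eta(u,z_\infty\zeta)/\eta_*(u)$ is a probability generating function in $\zeta$. By \eqref{volterra},
\begin{equation}\label{tilt}
\phi=\big(1-p(1-\zeta)\big)e^{-h*(\eta_*(1-\phi))},\qquad p=\frac{z_\infty g}{1+(z_\infty-1)g}\in[0,1].
\end{equation}
The factorial moments $M=\phi_\zeta(\cdot,1)$ and $M_2=\phi_{\zeta\zeta}(\cdot,1)$ are locally bounded by Lemma~\ref{open}(a). Differentiating the logarithm of \eqref{tilt} gives
\begin{equation}\label{Meq}
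M=p+h*(\eta_*M),\qquad M_2\le M^2+h*(\eta_*M_2).
\end{equation}
Taylor's theorem gives
\begin{equation}\label{taylor}
|1-\phi-(1-\zeta)M|\le\tfrac12|1-\zeta|^2M_2,\qquad|\zeta|\le1 .
\end{equation}
Fix $u_0$ with $\int_{u_0-\ell}^{u_0}g>0$.

\begin{lemma}\label{growth}
There is a $\delta>0$ such that
\begin{equation}\label{dom}
1+M(r)\le Ce^{-\delta(u-r)}M(u)\qquad\text{for }0\le r\le u\text{ and }u\ge u_0 .
\end{equation}
As $u\to\infty$, $M(u+s)/M(u)\to e^{\kappa s}$ locally uniformly in $s$. Further, $M_2\le C(1+M)^2$. If $\eta_*-\xi$ is integrable, then $e^{-\kappa u}M(u)$ has a finite positive limit.
\end{lemma}

\begin{proof}
Let $\bar M(r)=\int_{r-\ell}^rM$. Every positive multiple of $M$ is admissible. When $\bar M(r)>0$, apply Lemma~\ref{spread} to $d=\epsilon M/\bar M(r)$ with $\epsilon$ small. It gives $d(u)\ge(1-1/\xi)/2$ once $u-r$ exceeds a constant. Hence there is a $K_1$ with $\bar M(r+K_1)\ge2\bar M(r)$ for all $r$. Also $M\ge h*M$ gives $M(u)\ge c\bar M(r)$ for $r\le u\le r+K_1$. Together these give
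\[
M(u)\ge ce^{\delta(u-r)}\bar M(r),\qquad u\ge r .
\]
Since $\bar M(u_0)>0$ and $M(r)\le1+C\sum_{j\ge0}h(j\ell)\bar M(r-j\ell)$, we obtain \eqref{dom}.

By \eqref{deriv} and \eqref{dom}, $\log(M-p)$ is Lipschitz for large $u$, and $p/M\to0$. So every sequence $u\to\infty$ has a subsequence along which $M(u+\cdot)/M(u)$ converges locally uniformly to a positive continuous $f$ with $f(0)=1$. By \eqref{dom} and dominated convergence, $f=\xi h*f$ on $\R$. Deny's theorem \cite{Deny} states that, for a nonzero integrable $k\ge0$, every nonnegative continuous solution of $f=k*f$ is a mixture of the functions $e^{as}$ with $\int e^{-as}k(s)\,ds=1$. Here the only such $a$ is $\kappa$, so $f(s)=e^{\kappa s}$.

Dominated convergence now gives
\[
\frac{h*(\eta_*(1+M)^2)}{(1+M)^2}\longrightarrow\xi\int_0^\infty e^{-2\kappa s}h(s)\,ds<1 .
\]
By \eqref{Meq}, the supremum $S_U$ of $M_2/(1+M)^2$ on $[0,U]$ therefore satisfies $S_U\le\max(C,1+qS_U)$ with a fixed $q<1$. So it is bounded.

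Finally, let $n(u)=e^{-\kappa u}M(u)$, $\bar k(s)=\int_s^\infty e^{-\kappa r}h(r)\,dr$ for $s\ge0$, and $A=\bar k*(\eta_*n)$. Equation~\ref{Meq} gives $A'=(\eta_*/\xi-1+p/M)\,n$. Since $e^{\kappa s}\bar k(s)\le m$, Equation~\ref{dom} and dominated convergence give $A/n\to\xi\int\bar k\in(0,\infty)$. If $\eta_*-\xi$ is integrable, then so is $(\log A)'$ near infinity. Thus $A$ and $n$ have finite positive limits.
\end{proof}

By taking first passage times of $M$, we see from Lemma~\ref{growth} that
\begin{equation}\label{passage}
\text{as $X\to\infty$, there are times $\tau(X)\to\infty$ with $M(\tau(X))\sim X$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{steady}]
We verify the hypotheses of Lemma~\ref{transfer} for $F(\zeta)=\Lambda_\infty(z_\infty\zeta)$.

\emph{Step 1: bounds in the disc.} Let $|\zeta|<1$, $z=z_\infty\zeta$, $X=1/|1-\zeta|$ and $d=1-\re\phi(\cdot,\zeta)$. By \eqref{tilt} we have $|\phi|\le e^{-h*(\eta_*d)}$, so $d$ is admissible. We claim that some $r\ge u_0$ satisfies
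\[
M(r)\le CX,\qquad\int_{r-\ell}^rd\ge c .
\]
For large $X$, take $r=\tau(\epsilon X)$ with a small fixed $\epsilon$. On $[r-\ell,r]$, Equation~\ref{taylor} and Lemma~\ref{growth} give $|1-\phi|\ge c\epsilon-C\epsilon^2$. The claim follows because $|\phi|\le1$ implies $d\ge\frac12|1-\phi|^2$. For bounded $X$, take $r=u_0$. Keeping only the linear term of $\phi$ gives $d\ge cg\,(1-\re\zeta)\ge cg/(2X^2)$, which proves the claim in this case too.

By Lemma~\ref{spread} there are constants $q<1$ and $K$ such that $m|\eta(u,z)|\le q$ for $u\ge T:=r+K$. Lemma~\ref{growth} gives $M(T)\le CX$, and hence
\[
|\eta_z|\le CXe^{-\delta(T-u)},\qquad|\eta_{zz}|\le CX^2e^{-2\delta(T-u)},\qquad 0\le u\le T .
\]
For $u>T$ we use the derivatives of \eqref{volterra}, in which $|e^v|\le C$:
\[
\eta_z=ge^v+\eta\,(h*\eta_z),\qquad
\eta_{zz}=2ge^v(h*\eta_z)+\eta\,(h*\eta_z)^2+\eta\,(h*\eta_{zz}).
\]
On any interval $[0,U]$, the first equation gives $\|\eta_z\|\le CX+q\|\eta_z\|$ in both $L^1$ and $L^\infty$. The second then gives $\|\eta_{zz}\|_1\le CX^2+q\|\eta_{zz}\|_1$. Therefore $|F'(\zeta)|\le CX$ and $|F''(\zeta)|\le CX^2$, which is hypothesis (ii).

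\emph{Step 2: the limiting profile.} Fix $x\ge1$, let $\tau\to\infty$, and put $\zeta_x=1-x/M(\tau)$. By \eqref{deriv}, the exponent in \eqref{tilt} is uniformly Lipschitz. So the functions $s\mapsto1-\phi(\tau+s,\zeta_x)$ converge locally uniformly along subsequences. By \eqref{tilt}, \eqref{taylor} and Lemma~\ref{growth}, each limit $\Psi:\R\to[0,1]$ satisfies
\[
\Psi=1-e^{-\xi h*\Psi},\qquad|\Psi(s)-xe^{\kappa s}|\le Cx^2e^{2\kappa s}.
\]
These conditions determine $\Psi$. Indeed, for two solutions, $\sup_se^{-2\kappa s}|\Psi(s)-\tilde\Psi(s)|$ is finite and is at most $\xi\int e^{-2\kappa s}h(s)\,ds<1$ times itself. So the full limit exists and equals $\Psi_1(s+a)$, where $\Psi_1$ is the limit for $x=1$ and $a=\kappa^{-1}\log x$.

Write $w_x=w(\cdot,z_\infty\zeta_x)$ and $W=\xi(1-\Psi_1)-1$. We have shown that $w_x(\tau+s)\to W(s+a)$ locally uniformly, and that $W(-\infty)=\xi-1$. Since $\Psi_1$ is positive far to the left, Lemma~\ref{spread} gives, for each $\epsilon>0$, a $K_\epsilon$ such that for all large $\tau$,
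\begin{equation}\label{small}
0\le w_x\le w_1\le\epsilon\qquad\text{on }[\tau+K_\epsilon,\infty).
\end{equation}
In particular $W(+\infty)=0$.

\emph{Step 3: the exponent.} Let $\chi(w)=w-\log(1+w)$, so that $\chi(\xi-1)=(1-m)(\xi-1)$. Integrating the logarithm of \eqref{volterra} gives, for $1\le z<z_\infty$,
\begin{equation}\label{chi}
(1-m)\int_0^\infty w=\int_0^\infty\log(1+(z-1)g)+\int_0^\infty\chi(w).
\end{equation}
The first integral on the right is continuous at $z_\infty$. For the second, we use $0\le\chi(w_1)-\chi(w_x)\le w_1(w_1-w_x)$ and take $K\ge K_\epsilon$. Since $w_1-w_x\le CxM(u)/M(\tau)$, the range $u<\tau-K$ contributes $O(e^{-\delta K})$ to the integral of this difference. The bound on $F'$ gives $\int(w_1-w_x)=O(1)$, so by \eqref{small} the range $u>\tau+K$ contributes $O(\epsilon)$. Hence
\[
\int_0^\infty\big(\chi(w_1)-\chi(w_x)\big)\longrightarrow\lim_{K\to\infty}\int_{-K}^K\big(\chi(W(s))-\chi(W(s+a))\big)\,ds=a\,\chi(\xi-1).
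\]
Thus $F(\zeta_1)-F(\zeta_x)\to\lambda^*(\xi-1)a=\gamma_\infty\log x$. With \eqref{passage} and the bound on $F'$, this is hypothesis (i). So $L$ is slowly varying, and Lemma~\ref{transfer} gives \eqref{main}.

\emph{Step 4: the constant.} Suppose that $\int sh(s)\,ds<\infty$, and put $w_*=\eta_*-1$. Then
\[
\int_0^\infty\chi(w_1)-\tau\chi(\xi-1)=\int_0^\tau\big(\chi(w_*)-\chi(\xi-1)\big)+\int_0^\tau\big(\chi(w_1)-\chi(w_*)\big)+\int_\tau^\infty\chi(w_1).
\]
As $\tau\to\infty$, the first term converges by Lemma~\ref{threshold}. The second converges by Step 2, since its integrand is $O(e^{-\delta(\tau-u)})$. For the third, \eqref{small} gives $w_1\le Cg+(q/m)(h*w_1)$ beyond $T=\tau+K$, for fixed $K$ and $q<1$. Integrating,
\[
(1-q)\int_T^\infty w_1\le C+C\int_0^\infty sh(s)\,ds .
\]
Since $\chi(w_1)\le\epsilon w_1$ beyond $\tau+K_\epsilon$, the third term has uniformly small tails, and it converges by Step 2. By \eqref{chi}, $F(\zeta_1)-\gamma_\infty\kappa\tau$ has a finite limit. By Lemma~\ref{growth}, so does $\kappa\tau+\log(1-\zeta_1)$. Using \eqref{passage} and the bound on $F'$ again, $F(1-1/k)-\gamma_\infty\log k$ has a finite limit.
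\end{proof}

The two theorems also determine the growth of the moments as their order increases.

\begin{corollary}
Assume (T), or assume $t=\infty$, (S) and $\int sh(s)\,ds<\infty$. Then, as $n\to\infty$,
\[
\E{Q_t(Q_t-1)\cdots(Q_t-n+1)}\sim C_t\,\Gamma(n+\gamma_t)\,z_t^{\gamma_t}(z_t-1)^{-n-\gamma_t}.
\]
\end{corollary}

\begin{proof}
Only values $k\ge n$ contribute, and $\PP(Q_t=k)\sim C_tz_t^{-k}\Gamma(k+\gamma_t)/k!$. Summing the resulting negative binomial series gives the formula.
\end{proof}

For deterministic service, Lemma~\ref{threshold} reduces the decay rate to a single integral.

\begin{corollary}\label{detrate}
Let $h(s)=\alpha e^{-\beta s}$ with $0<\alpha<\beta$, and let every service time equal $D>0$. Then $z_\infty=z_D$, where $z_D$ is the unique $z>e^{m-1}/m$ with
\[
\int_0^{\log\xi}\frac{dv}{\alpha(ze^v-1)-\beta v}=D .
\]
\end{corollary}

\begin{proof}
After age $D$, Equation~\ref{ode} is autonomous and $\log\xi$ is a repelling equilibrium. So Lemma~\ref{threshold} forces $v(D,z_\infty)=\log\xi$. On $[0,D)$ we have $v'=\alpha(z_\infty e^v-1)-\beta v$, and this expression must be positive for $0\le v\le\log\xi$. That is equivalent to $z_\infty>e^{m-1}/m$. Separating variables gives the integral, which is strictly decreasing in $z$.
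\end{proof}

The constants in \eqref{constants} make sense for every stable kernel, so one may ask whether monotonicity is only a convenience. It is not. The following is proved in the Appendix.

\begin{proposition}\label{counter}
There are a bounded, compactly supported kernel with $h(0)>0$ and $m<1$, and a bounded service time, for which $1<z_\infty<\infty$ and
\[
\liminf_{z\uparrow z_\infty}\frac{\Lambda_\infty(z)}{-\log(z_\infty-z)}>\gamma_\infty .
\]
In particular, \eqref{main} fails for every slowly varying $L$.
\end{proposition}

\subsection{Comparison to the $Hawkes/D/\infty$ Queue}

We now ask which service distribution is worst. Recall that $X\le_{\mathrm{cx}}Y$ means $\E{f(X)}\le\E{f(Y)}$ for every convex $f$. For variables with values in $\{0,1,\dots\}$ and equal finite means, it suffices to check $f(x)=(x-k)^+$ for integers $k\ge0$. The idea of using stochastic monotonicity in both time directions comes from work on Markov-modulated queues, such as that of B\"auerle and Rolski \cite{BR}. Our proof applies it to a hidden chain, which is monotone backward in time when observed at arrivals.

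\begin{theorem}\label{convex}
Consider a stationary Hawkes process with $h(s)=\alpha e^{-\beta s}$ and $0<\alpha<\beta$. For every service distribution with mean $D\in(0,\infty)$,
\[
\mathrm{Poisson}(\lambda_\infty D)\ \le_{\mathrm{cx}}\ Q_\infty\ \le_{\mathrm{cx}}\ N(0,D].
\]
The right side has the steady-state law of the $Hawkes/D/\infty$ queue. In particular, deterministic service maximizes every integer moment, and $z_\infty\ge z_D$.
\end{theorem}

\begin{proof}
\emph{Step 1: a hidden chain.} Each arrival has a Poisson$(m)$ number of children, who arrive after independent exponential delays of rate $\beta$. Let $Y_s$ be the number of children who have not arrived by time $s$ but whose parent has. This is a stationary Markov chain; call its law $\pi$. In state $y$, arrivals occur at rate $r(y)=\lambda^*+\beta y$. At an arrival the state moves according to $P=P_1P_2$, where
\[
P_1(y,y-1)=\frac{\beta y}{r(y)},\qquad P_1(y,y)=\frac{\lambda^*}{r(y)},\qquad P_2(y,y+j)=e^{-m}\frac{m^j}{j!}\quad(j\ge0).
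\]
All $2\times2$ minors of $P_1$ are nonnegative because it is bidiagonal. The same holds for $P_2$ because the Poisson law is log-concave, and so it holds for $P$ by the Cauchy--Binet formula.

Viewed backward from time $0$, the process has the same holding rates $r$, and its jump kernel is $\tilde P(y,x)=\pi(x)r(x)P(x,y)/(\pi(y)r(y))$. Jumps from a state to itself are retained, so that jumps are exactly arrivals. The $2\times2$ minors of $\tilde P$ are nonnegative, so its rows increase in the likelihood ratio order and hence stochastically. Backward chains started from $y\le y'$ can therefore be coupled to remain ordered, with each holding time of the second no longer than that of the first. Consequently,
\begin{equation}\label{backward}
\PP\big(N(-a,0]\ge i\mid Y_0=y\big)\text{ is nondecreasing in }y .
\end{equation}

\emph{Step 2: closing a gap.} Let $A\subset(0,\infty)$ be a finite union of bounded intervals. Put $U=N(-a,0]$ and $V_b=N(A+b)$ for $b\ge0$. Let $f_1(y)$ be the probability in \eqref{backward}, and let $f_2(y)=\PP(V_0\ge j\mid Y_0=y)$. Extra pending children only add arrivals, so $f_2$ is also nondecreasing. Since $Y_b$ and $Y_0$ have the same law,
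\[
\PP(Y_0\ge y,\,Y_b\ge y')\le\PP(Y_0\ge y,\,Y_0\ge y')\qquad\text{for all }y,y'.
\]
Writing $f_1$ and $f_2$ as nonnegative sums of such indicators and using the Markov property, we get
\[
\PP(U\ge i,V_b\ge j)=\E{f_1(Y_0)f_2(Y_b)}\le\E{f_1(Y_0)f_2(Y_0)}=\PP(U\ge i,V_0\ge j).
\]
Now $(U+V-k)^+=\sum_{i\in\mathbb Z}\mathbf 1\{U\ge i,\,V\ge k+1-i\}$, so $U+V_b\le_{\mathrm{cx}}U+V_0$. By stationarity we can repeatedly close the leftmost gap of any finite union $A$ of bounded intervals. This proves $N(A)\le_{\mathrm{cx}}N(0,|A|]$.

\emph{Step 3: random service.} Fix an integer $R$ and divide the ages $[0,R]$ into cells of length $1/n$. Regard each cell as a circle, and choose in it an arc of length $\int_{\text{cell}}g$, placed uniformly and independently of everything else. The union of the arcs has length at most $D$. For large $n$, the arrivals with age at most $R$ lie in distinct cells, and their ages are almost surely Lebesgue points of $g$. So the number of them in the arcs converges in law to the number $Q^R$ of customers in service with age at most $R$. Step 2 and Fatou's lemma give $\mathrm E[(Q^R-k)^+]\le\mathrm E[(N(0,D]-k)^+]$. Let $R\to\infty$. Both means are then $\lambda_\infty D$, which proves the upper bound.

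By \eqref{Lambda}, $Q_\infty$ has the law of $\sum_jjX_j$ with independent Poisson variables $X_j$. Jensen's inequality shows that a sum of $j$ independent copies of $X_j$ is below $jX_j$ in the convex order. Summing over $j$ gives the lower bound.
\end{proof}

The lower bound is also sharp. If the service time is $D/\epsilon$ with probability $\epsilon$ and zero otherwise, the law of large numbers for $N$ shows that $Q_\infty$ tends in law to the Poisson distribution as $\epsilon\to0$.

\begin{remark}
The lognormal simulations in \cite{DP} might suggest that more variable service always gives a less variable queue. This is false. Let one service time equal $1$ or $7$ with equal probability. Obtain a second, larger in the convex order, by replacing the value $1$ with $0$ or $2$ with equal probability. This lowers $\iint g(s)g(u)|s-u|\,ds\,du$ by $7/6$. For the exponential kernel, $\rho(s)$ in \eqref{variance} is a positive multiple of $e^{-(\beta-\alpha)s}$. So the second queue has the larger variance when $\beta-\alpha$ is small.
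\end{remark}

\begin{remark}
Theorem~\ref{convex} does not extend to all nonincreasing kernels. For $h=\epsilon(\mathbf 1_{[0,1)}+\mathbf 1_{[0,2)})$ we have $\rho(s)=2\epsilon+\epsilon^2(5+s)+O(\epsilon^3)$, uniformly on $(0,1)$. The integral $\iint g(s)g(u)|s-u|\,ds\,du$ is $1/24$ for deterministic service of length $1/2$. It is $1/12$ for service equal to $0$ or $1$ with equal probability. For small $\epsilon$, the random service time gives the larger variance.
\end{remark}

\section{Applications}\label{sec:app}

We return to the web traffic model of \cite{DP}, given by \eqref{expkernel} with $0<\alpha<\beta$ and $\lambda_0>0$.

\subsection{The Impact of a Click}

Daw and Pender showed that one extra visit at time $0$ adds at most $\beta/(\beta-\alpha)$ visits in expectation. Its effect on the tail is unbounded. The visit raises $\lambda_0$ by $\alpha$, so it raises $\gamma_t$ by exactly one and leaves $z_t$ unchanged. The visitor's own presence adds an independent Bernoulli variable, which changes only the constant. If $\hat Q_t$ is the queue with the extra visit, Theorem~\ref{transient} gives
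\[
\PP(\hat Q_t=k)\big/\PP(Q_t=k)\sim c\,k\qquad(k\to\infty).
\]

\subsection{Capacity for a Website}

Let $n(\epsilon)$ be the least capacity $n$ with $\PP(Q_\infty>n)\le\epsilon$. Summing and inverting \eqref{main} gives
\[
n(\epsilon)=\frac{\log(1/\epsilon)+(\gamma_\infty-1)\log\log(1/\epsilon)}{\log z_\infty}+O(1)\qquad(\epsilon\to0).
\]
Suppose that only the mean visit length $D$ is known. By Theorem~\ref{convex}, the largest possible leading coefficient is $1/\log z_D$, and Corollary~\ref{detrate} computes it.

\section{Conclusion and Final Remarks}

We have found the exact tail of the Hawkes driven infinite server queue, at finite times and in steady state, for general service. In both regimes it has the shape of a negative binomial tail, with an exponent fixed by the arrival process alone. For the exponential kernel we have also found the sharp convex bounds over all service distributions with a given mean.

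Several questions remain. In general the rate and the constant are characterized through \eqref{volterra}, and we do not have closed forms for them. Proposition~\ref{counter} shows that another exponent can occur for a kernel that is not monotone, but we have not classified the possibilities. We also do not know whether Theorem~\ref{convex} holds for all completely monotone kernels.

\section*{Appendix}

\subsection*{A.1.\quad Proof of Proposition~\ref{counter}}

We construct a queue whose critical solution is periodic. The parameter $a$ will be large, and $o(1)$ refers to $a\to\infty$.

\emph{The kernel.} Let $b=1/10$ and $A_j=\frac1{2\pi}\int_0^{2\pi}e^{b\cos u}\cos(ju)\,du$, so that $A_0>1$ and $A_1>0$. On $\R$, put $\tilde v(u)=a+b\cos u$ and $\tilde\eta=e^{\tilde v}$. Define
\[
h(s)=\alpha\big(1-\sigma(1-\cos s)\big)\mathbf 1_{[0,2\pi)}(s),
\]
where $\alpha$ and $\sigma$ solve $2\pi\alpha(1-\sigma)(e^aA_0-1)=a$ and $2\pi\alpha\sigma e^aA_1=b$. Then $\sigma$ is of order $1/a$ and $m=a/(e^aA_0-1)$. So $h\ge0$ and $m<1$ for large $a$. By construction,
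\[
\tilde v(u)=\int_0^\infty h(s)\big(\tilde\eta(u-s)-1\big)\,ds .
\]

\emph{The service time.} For $u\ge0$ let $J(u)=\int_u^\infty h(s)(\tilde\eta(u-s)-1)\,ds$. Since $2\pi b<1$, for large $a$ we have on $(0,2\pi)$
\[
J'\le-\alpha(1-2\sigma)(e^{a+b}-1)+2\pi\alpha be^{a+b}<0 .
\]
With $\tilde z=e^{J(0)}$, the function $g=(e^J-1)/(\tilde z-1)$ is therefore the survival function of a service time bounded by $2\pi$. The restriction of $\tilde\eta$ to $[0,\infty)$ solves \eqref{volterra} at $\tilde z$. Minimality shows that $\eta(\cdot,\tilde z)$ is bounded, and bounded solutions are unique by Gronwall's inequality. So $\eta(\cdot,\tilde z)=\tilde\eta$ and $\Lambda_\infty(\tilde z)=\infty$.

For $1\le z<\tilde z$, convexity in $z$ gives $q:=\limsup_{u\to\infty}w/(\tilde\eta-1)<1$. Equation~\ref{volterra} gives $q\le\max_u(e^{q\tilde v}-1)/(e^{\tilde v}-1)$, and strict convexity of the exponential forces $q=0$. By Lemma~\ref{open}(b), $\Lambda_\infty(z)<\infty$. Hence $z_\infty=\tilde z$.

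\emph{Growth of the derivative.} Let $r=\alpha\tilde\eta$, which is of order $a$ and has mean $\bar r=\alpha e^aA_0$ over a period. Fix $\vartheta\in(A_0^{-2},1)$ and put
\[
k=\frac r{1+\vartheta\sigma r^{-2}},\qquad x(u)=\exp\int_0^uk .
\]
Given $u$, let $T$ be a random variable with hazard rate $k(u-s)$ at $s$. Then $r(u)T$ converges to a unit exponential variable, with all moments and uniformly in $u$. So $\E{1-\cos T}=(1+o(1))r(u)^{-2}$, while $\PP(T\ge2\pi)$ is exponentially small in $a$. It follows that
\begin{align*}
\frac1{x(u)}\int_0^\infty h(s)\tilde\eta(u-s)x(u-s)\,ds
&=\E{\frac{h(T)}\alpha\Big(1+\frac{\vartheta\sigma}{r(u-T)^2}\Big)}\\
&=1+\frac{(\vartheta-1+o(1))\sigma}{r(u)^2}<1 .
\end{align*}
At $z=\tilde z$, the function $v_z$ is finite and continuous by Lemma~\ref{open}(a), and it satisfies $v_z=h*(\tilde\eta v_z)$ for $u\ge4\pi$. Choose $C$ with $v_z<Cx$ on $[0,4\pi]$. The last display excludes a first crossing, so $v_z<Cx$ everywhere. Thus $\eta_z(u,\tilde z)\le Ce^{\bar ku}$, where $\bar k$ is the mean of $k$. By convexity, $w(u,z)\ge\tilde\eta(u)-1-C(\tilde z-z)e^{\bar ku}$. We integrate this up to $u=-\bar k^{-1}\log(\tilde z-z)$ and use $w\ge0$ beyond that point, obtaining
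\[
\liminf_{z\uparrow\tilde z}\frac{\Lambda_\infty(z)}{-\log(\tilde z-z)}\ge\tilde\gamma:=\frac{\lambda^*(e^aA_0-1)}{\bar k}.
\]

\emph{Comparison of exponents.} The mean of $1/r$ is $A_0^2/\bar r$, so
\[
\tilde\gamma=\frac{\lambda^*}\alpha\Big(1+(\vartheta A_0^2+o(1))\frac\sigma{\bar r^2}\Big).
\]
On the other hand, $\log\xi=a+O(1)$. Since $m(\xi-1)=\log\xi$, this gives $\alpha\xi\sim\bar r$. The equation for $\kappa$ reads
\[
\kappa=\alpha\xi\,(1-e^{-2\pi\kappa})\Big(1-\frac\sigma{1+\kappa^2}\Big).
\]
Hence $\kappa\sim\bar r$ and $\gamma_\infty=(\lambda^*/\alpha)\big(1+(1+o(1))\sigma/\bar r^2\big)$. Since $\vartheta A_0^2>1$, we have $\tilde\gamma>\gamma_\infty$ for large $a$. Finally, \eqref{main} with a slowly varying $L$ would imply $\Lambda_\infty(z)\sim-\gamma_\infty\log(z_\infty-z)$, so it cannot hold. \qed

\end{document}
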